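\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\CH}{\mathbb{C}}
\newcommand*{\ZH}{\mathbb{Z}}
\newcommand*{\LH}{\mathbb{L}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\HS}{\mathcal{H}}
\newcommand*{\CC}{\mathcal{C}}
\newcommand*{\red}{\mathsf{r}}
\newcommand*{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The optimal order of Lip-norms]{The optimal order of Lip-norms for quantum groups of rapid decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L87, 46L67, 20F06}

\begin{abstract}
Bhowmick, Voigt and Zacharias obtained compact quantum metric spaces from $k$-fold commutators with the length operator of a discrete quantum group, assuming that $k$ exceeds the exponent $s$ of rapid decay. We show that $k \geq s$ suffices for unimodular quantum groups, and that for every $k \geq 2$ this condition is optimal, already for finitely generated groups. For word lengths on amenable unimodular quantum groups of rapid decay, every $k \geq 1$ is admissible. In the non-unimodular case we adjust the definition of the twisted seminorms, and obtain Lip-norms of first order for the $q$-deformations of simply connected compact semisimple Lie groups.
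\end{abstract}

\maketitle

\section{Introduction}

A spectral triple determines a distance between the states of its underlying $C^*$-algebra \cite{Connes}. If this distance induces the weak$^*$-topology one obtains a compact quantum metric space in the sense of Rieffel \cite{Rieffel}, and the seminorm $\|[D,a]\|$ is called a Lip-norm. Deciding when this happens is difficult even if $D$ is multiplication by a word length on a discrete group. The answer is positive for hyperbolic groups by work of Ozawa and Rieffel \cite{OR}, and for groups of polynomial growth by work of Christ and Rieffel \cite{CR}. The first counterexample is due to Klisse \cite{Klisse}, and Austad and Kyed found one which has the property of rapid decay \cite{AK2}.

Antonescu and Christensen \cite{AC} proposed to use the norm $L^k(a)$ of the $k$-fold commutator of $a$ with $D$ instead. Their method was carried over to discrete quantum groups by Bhowmick, Voigt and Zacharias \cite{BVZ}, using a modular version of Vergnioux's property RD \cite{Vergnioux}. Theorem 7.4 in \cite{BVZ} states that if a word length satisfies $\|a\| \leq c \|a\|_{2,s}$, then a twisted form $L^k_T$ of $L^k$ is a Lip-norm for all integers $k > s$. In the unimodular case one has $L^k_T = L^k$. Peng noted that the argument applies to any proper length function \cite{Peng}. For $k = 1$, Austad and Kyed reduced the amenable unimodular case to central functions, and settled it for the duals of $SU(2)$, $SO(3)$, $O_2^+$ and $S_4^+$ \cite{AK1}.

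In this paper we study which values of $k$ are really needed. For unimodular quantum groups we prove three results.

Firstly, the Sobolev embedding of order $s$ is compact as soon as it is bounded. Consequently $L^k$ is a Lip-norm for all $k \geq s$, see theorem \ref{thmendpoint}. To our knowledge this is new even for groups.

Secondly, no further improvement is possible in general. For every $k \geq 2$ we construct a finitely generated group which has property RD with every exponent $s > k$, and for which $L^k$ is not a Lip-norm. Thus, for $k \geq 2$, \emph{property RD with exponent $s$ forces $L^k$ to be a Lip-norm if and only if $k \geq s$}. This is theorem \ref{thmoptimal}.

Thirdly, for word lengths on amenable quantum groups of rapid decay the restriction on $k$ disappears, so that the length spectral triple itself defines a compact quantum metric space, see theorem \ref{thmamenable}. This extends the theorem of Christ and Rieffel to all finitely generated unimodular quantum groups of polynomial growth. Their proof uses volume doubling, which is derived from Gromov's theorem. Ours needs neither doubling nor structure theory. It rests on a local version of rapid decay, and applies to any growth of order $n^{o(\log n)}$.

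For word lengths on non-unimodular quantum groups it turns out that $L^k_T$ takes the value $\infty$ on the group algebra. Changing the sign of one exponent repairs this, and the argument of \cite{BVZ} for $k > s$ is unaffected. We show that the corrected seminorm is a Lip-norm for $k > s - \frac{1}{2}$ in the amenable case, and for all $k \geq 1$ in the case of $q$-deformations. We do not decide whether the first and third results above hold for all non-unimodular quantum groups, nor do we settle the case $k = 1$, $1 < s \leq \frac{3}{2}$ without amenability.

The paper has the following structure. Section \ref{secprelim} contains notation and two lemmas which are used repeatedly. Compactness of the Sobolev embedding is proved in section \ref{secsobolev}. In section \ref{seclocal} we introduce local rapid decay and treat amenable quantum groups, and section \ref{sectwisted} is devoted to the non-unimodular case. The groups which show optimality are constructed in section \ref{secoptimal}.

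As for notation, $\LH(\HS)$ denotes the bounded operators on a Hilbert space $\HS$, and $\tr$ is the unnormalised trace. The letter $k$ always stands for a positive integer, and $c$ for a positive constant which may change from line to line.

\section{Preliminaries} \label{secprelim}

We mostly keep the notation of \cite{BVZ}, and refer to \cite{NT} for corepresentation theory.

Let $G$ be a discrete quantum group with group algebra $\CH[G] \subset C^*_\red(G)$, comultiplication $\hat{\Delta}$, counit $\hat{\epsilon}$, Haar state $\hat{\phi}$ and GNS-map $\hat{\Lambda}: C^*_\red(G) \rightarrow l^2(G)$. For $\alpha \in \Irr(G)$ we fix a unitary representative $u^\alpha \in \CH[G] \otimes \LH(\HS_\alpha)$, and an orthonormal basis of $\HS_\alpha$ in which the modular matrix $F^\alpha$ is diagonal. We write $d_\alpha = \dim(\alpha)$, so that $d_\alpha \leq \dim_q(\alpha) = \tr(F^\alpha)$. The multiplicity of $\gamma$ in $\alpha \otimes \beta$ satisfies $N_{\alpha\beta}^\gamma = N_{\gamma\bar{\beta}}^\alpha = N_{\bar{\alpha}\gamma}^\beta$. As in \cite{BVZ} we define
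$$
C \hat{\Lambda}(u^\alpha_{ij}) = \frac{\dim_q(\alpha)}{d_\alpha} F^\alpha_{ii} \, \hat{\Lambda}(u^\alpha_{ij}),
$$
and we put $\Lambda_0(a) = C^{1/2} \hat{\Lambda}(a)$ for $a \in \CH[G]$. By Schur orthogonality the vectors $d_\alpha^{1/2} \Lambda_0(u^\alpha_{ij})$ form an orthonormal basis of $l^2(G)$. Let $p_\alpha$ be the projection onto the span of those belonging to $\alpha$. The quantum group is unimodular if $F^\alpha = 1$ for all $\alpha$. In this case $C = 1$ and $\hat{\phi}$ is a trace.

Throughout, $l: \Irr(G) \rightarrow [0,\infty)$ is a proper length function. That is, $l$ vanishes precisely at the trivial corepresentation, $l(\bar{\alpha}) = l(\alpha)$, we have $l(\gamma) \leq l(\alpha) + l(\beta)$ if $\gamma \subset \alpha \otimes \beta$, and the balls $B(r) = \{\alpha \mid l(\alpha) \leq r\}$ are finite. Word lengths are taken with respect to finite generating sets closed under conjugation. We set
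$$
V(r) = \sum_{\alpha \in B(r)} d_\alpha^2, \qquad P_r = \sum_{\alpha \in B(r)} p_\alpha, \qquad D = \sum_\alpha l(\alpha) p_\alpha,
$$
and $\|a\|_{2,s} = \|(1 + D)^s \Lambda_0(a)\|$. We say that $G$ has \emph{property RD with exponent} $s > 0$ if $\|a\| \leq c \|a\|_{2,s}$ for all $a \in \CH[G]$.

Let $\delta(X) = [D,X]$. An operator $X$ has finite propagation if there is $R$ such that $p_\gamma X p_\beta = 0$ whenever $|l(\gamma) - l(\beta)| > R$. If $X$ is also bounded, then Bernstein's inequality for the matrix coefficients of $e^{itD} X e^{-itD}$ gives $\|\delta(X)\| \leq R \|X\|$. In particular
$$
L^k(a) = \|\delta^k(a)\|
$$
is finite for $a \in \CH[G]$. Since
\begin{equation} \label{eqvacuum}
\delta^k(a) \hat{\Lambda}(1) = D^k \hat{\Lambda}(a),
\end{equation}
it is a Lipschitz seminorm, that is, a $*$-invariant seminorm with kernel $\CH 1$. A Lipschitz seminorm $L$ is a \emph{Lip-norm} if the metric $\sup\{|\mu(a) - \nu(a)| \mid L(a) \leq 1\}$ induces the weak$^*$-topology on the states of $C^*_\red(G)$. We use the following criterion, see theorem 1.8 in \cite{Rieffel} and proposition 1.3 in \cite{OR}.

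\begin{prop} \label{criterion}
A Lipschitz seminorm $L$ on $\CH[G]$ is a Lip-norm if and only if $E(L) = \{a \in \CH[G] \mid L(a) \leq 1, \ \hat{\phi}(a) = 0\}$ is totally bounded in $C^*_\red(G)$.
\end{prop}

Estimates of the next type, for $k = 1$, are a basic tool in \cite{CR}.

\begin{lemma} \label{offdiagonal}
Let $X$ be bounded and of finite propagation. Then for $m \geq 0$ and $r > 0$ we have $\|(1 - P_{m + r}) X P_m\| \leq r^{-k} \|\delta^k(X)\|$.
\end{lemma}

\begin{proof}
Comparing matrix blocks gives
$$
(1 - P_{m + r}) X P_m = \frac{1}{(k - 1)!} \int_0^\infty t^{k - 1} e^{-tD} (1 - P_{m + r}) \delta^k(X) P_m e^{tD} \, dt,
$$
and the integrand has norm at most $t^{k - 1} e^{-tr} \|\delta^k(X)\|$.
\end{proof}

For $a \in \CH[G]$ we define operators of finite propagation on $\Lambda_0(\CH[G])$ by
$$
\pi(a) \Lambda_0(x) = \Lambda_0(ax), \qquad \rho(a) \Lambda_0(x) = \Lambda_0(xa).
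$$
They have adjoints on the same domain. Note that $\pi(a) = C^{1/2} a C^{-1/2}$.

\begin{lemma} \label{fusion}
For $\alpha, \beta \in \Irr(G)$ we have
$$
\frac{1}{d_\beta} \sum_{i,j} \pi(u^\alpha_{ij}) p_\beta \pi(u^\alpha_{ij})^* = \sum_\gamma \frac{N_{\alpha\beta}^\gamma}{d_\gamma} p_\gamma = \frac{1}{d_\alpha} \sum_{i,j} \rho(u^\beta_{ij}) p_\alpha \rho(u^\beta_{ij})^*.
$$
Moreover $\sum_{i,j} \pi(u^\alpha_{ij}) \pi(u^\alpha_{ij})^* = d_\alpha = \sum_{i,j} \rho(u^\alpha_{ij}) \rho(u^\alpha_{ij})^*$. In particular, all operators $\pi(a)$ and $\rho(a)$ are bounded.
\end{lemma}

\begin{proof}
For a corepresentation $u$ write $u(Z) = (\id \otimes \tr)(u (1 \otimes Z))$. Equip $\LH(\HS_\alpha \otimes \HS_\beta)$ with the Hilbert-Schmidt norm and let $M(Z) = \Lambda_0(u^{\alpha \otimes \beta}(Z))$. Choose isometric intertwiners $v_{\gamma,t}: \HS_\gamma \rightarrow \HS_\alpha \otimes \HS_\beta$ which decompose $\alpha \otimes \beta$. Then
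$$
M(Z) = \sum_{\gamma,t} \Lambda_0(u^\gamma(v_{\gamma,t}^* Z v_{\gamma,t})), \qquad M^* \Lambda_0(u^\gamma(Y)) = \frac{1}{d_\gamma} \sum_t v_{\gamma,t} Y v_{\gamma,t}^*,
$$
so $MM^*$ is the middle term in the claim. On the other hand, $M$ maps the matrix units to the vectors $\Lambda_0(u^\alpha_{ij} u^\beta_{i'j'})$. Hence $MM^*$ is the sum of the corresponding positive rank one operators, and this sum equals each of the outer terms. For the second assertion we sum over one of the two corepresentations and use Frobenius reciprocity, in the form $\sum_\beta N_{\alpha\beta}^\gamma d_\beta = d_\alpha d_\gamma$ and $\sum_\alpha N_{\alpha\beta}^\gamma d_\alpha = d_\beta d_\gamma$.
\end{proof}

\section{Compactness of the Sobolev embedding} \label{secsobolev}

In this section $G$ is unimodular. We show that an element which concentrates at very large lengths can always be attached to an almost extremal element for the RD inequality, in such a way that the best constant is exceeded.

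Let $C_c(G) = \bigoplus_\alpha \LH(\HS_\alpha)$, with Haar functional $\phi(f) = \sum_\alpha d_\alpha \tr(f_\alpha)$ and norm $\|f\|_2 = \phi(f^* f)^{1/2}$. The Fourier transform $\F(f) = \sum_\alpha d_\alpha u^\alpha(f_\alpha)$ is a bijection onto $\CH[G]$ which preserves $2$-norms, and we use it to transport the Sobolev norms. Define $f * g$ and $f^\sharp$ by
$$
\F(f * g) = \F(f) \F(g), \qquad \F(f^\sharp) = \F(f)^*.
$$
Let $\Delta(h)$ be the operator which acts as $h_\gamma$ on each copy of $\gamma$ in $\alpha \otimes \beta$. Decomposing tensor products as above we get
\begin{equation} \label{eqconv}
\phi((f * g) h) = (\phi \otimes \phi)((f \otimes g) \Delta(h)).
\end{equation}
Hence convolution preserves positivity, $(f * g)^* = f^* * g^*$ and $\phi(f * g) = \phi(f) \phi(g)$. By unimodularity the matrices $((u^\alpha_{ij})^*)$ are unitary, so $\sharp$ is an antilinear $*$-automorphism of $C_c(G)$. It preserves $2$-norms and reverses convolution products.

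Consider the trilinear form
$$
\Omega(f,g,h) = \hat{\phi}(\F(f) \F(g) \F(h)).
$$
It is invariant under cyclic permutations, and $\|\F(f)\|$ is the supremum of $|\Omega(f,g,h)|$ over $\|g\|_2 = \|h\|_2 = 1$.

\begin{lemma} \label{majorant}
The form $\Omega$ is nonnegative on triples of positive elements, and
$$
|\Omega(f,g,h)|^2 \leq \Omega(|f|,|g|,|h|) \, \Omega(|f^*|,|g^*|,|h^*|).
$$
\end{lemma}

\begin{proof}
Since $(\hat{\phi} \otimes \id)(u^{\alpha \otimes \beta \otimes \gamma})$ is an orthogonal projection, we have $\Omega(f,g,h) = \omega(f \otimes g \otimes h)$ for a positive functional $\omega$. Polar decomposition and the Cauchy-Schwarz inequality give $|\omega(x)|^2 \leq \omega(|x|) \omega(|x^*|)$.
\end{proof}

Note that $f$, $|f|$ and $|f^*|$ have the same Sobolev norms and the same support in $\Irr(G)$. For positive $f,g \in C_c(G)$ we put
$$
f \diamond g = (f^2 * g^2)^{1/2}.
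$$
This product is associative, $\|f \diamond g\|_2 = \|f\|_2 \|g\|_2$ and $(f \diamond g)^\sharp = g^\sharp \diamond f^\sharp$.

We need the monotonicity form of Lieb's concavity theorem, see \cite{Lieb}, \cite{Uhlmann}. It states that if $\Psi: (A_1, \tau_1) \rightarrow (A_2, \tau_2)$ is a completely positive trace preserving map between finite dimensional $C^*$-algebras with faithful traces, then
\begin{equation} \label{eqlieb}
\tau_2(\Psi(X)^{1/2} \Psi(Y)^{1/2}) \geq \tau_1(X^{1/2} Y^{1/2})
\end{equation}
for all positive $X, Y$. In the commutative case this is the Cauchy-Schwarz inequality.

\begin{lemma} \label{insertion}
Let $f,g,h,w \in C_c(G)$ be positive and $\|w\|_2 = 1$. Then
$$
\Omega(f, g \diamond w, w^\sharp \diamond h) \geq \Omega(f,g,h).
$$
\end{lemma}

\begin{proof}
Let $\Psi(x) = x * w^2$. This map preserves $\phi$. Since $\hat{\phi}$ is a trace, its Hilbert space adjoint is right convolution by $(w^\sharp)^2$, so \eqref{eqconv} yields
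$$
\Psi(x) = (\id \otimes \phi)(\Delta(x) (1 \otimes (w^\sharp)^2)).
$$
Therefore $\Psi$ is completely positive, and $(\id \otimes \Psi) \Delta = \Delta \Psi$ by coassociativity. Let $z$ be the central support of $f$, and consider the positive elements
$$
X = f^2 \otimes g^2, \qquad Y = (z \otimes 1) \Delta((h^\sharp)^2)
$$
of the algebraic tensor product $C_c(G) \otimes C_c(G)$. By \eqref{eqconv} we have
$$
\Omega(f,g,h) = \phi((f * g) h^\sharp) = (\phi \otimes \phi)(X^{1/2} Y^{1/2}).
$$
Applying $\id \otimes \Psi$ to $X$ and $Y$ replaces $g$ by $g \diamond w$, and $h^\sharp$ by $h^\sharp \diamond w = (w^\sharp \diamond h)^\sharp$. Only finitely many matrix blocks are involved, so the claim follows from \eqref{eqlieb}.
\end{proof}

\begin{theorem} \label{thmendpoint}
Let $G$ be a unimodular discrete quantum group which has property RD with exponent $s$ for a proper length function. Then the unit ball of $\|\;\|_{2,s}$ is totally bounded in $C^*_\red(G)$. In particular, $L^k$ is a Lip-norm for all $k \geq s$.
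\end{theorem}

\begin{proof}
Let $c_0$ be the best constant in the RD inequality. Let $\theta_n$ be the supremum of $\|\F(f)\|$ over all $f$ which vanish on $B(n)$ and satisfy $\|f\|_{2,s} \leq 1$. As the balls are finite, it suffices to show that the decreasing sequence $\theta_n$ tends to zero. Suppose instead that $\theta_n > \theta > 0$ for all $n$.

Let $\varepsilon > 0$. By lemma \ref{majorant} there are positive $f,g,h$ with $\|f\|_{2,s} = \|g\|_2 = \|h\|_2 = 1$ and $\Omega(f,g,h) > c_0 - \varepsilon$. They are supported in some ball $B(R)$. Choose $n > 3R$ such that $(1 + 2R/n)^s \leq 2$. Again by lemma \ref{majorant}, there are positive $f',g',h'$, normalised in the same way, such that $f'$ vanishes on $B(n)$ and $\Omega(f',g',h') > \theta$. Let $w$ be the unit vector proportional to $g' + (h')^\sharp$. Then $w \geq g'/2$ and $w^\sharp \geq h'/2$, so $\Omega(f',w,w^\sharp) > \theta/4$.

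Put $f'' = h^\sharp \diamond f' \diamond g^\sharp$. For each $\beta$, the positive element $(h^\sharp)^2 * (f'_\beta)^2 * (g^\sharp)^2$ has the same integral as $(f'_\beta)^2$, and it is supported at lengths within $2R$ of $l(\beta)$. It follows that $\|f''\|_{2,s} \leq 2$, and that $f$ and $f''$ have disjoint supports. By lemma \ref{insertion},
$$
\Omega(f, g \diamond w, w^\sharp \diamond h) > c_0 - \varepsilon.
$$
By cyclic invariance we may also apply this lemma between the first two arguments of $\Omega(f',w,w^\sharp)$, inserting $g^\sharp$, and between the last and the first, inserting $h$. This gives
$$
\Omega(f'', g \diamond w, w^\sharp \diamond h) > \theta/4.
$$
Since $g \diamond w$ and $w^\sharp \diamond h$ are unit vectors, we obtain for all $t > 0$
$$
c_0 - \varepsilon + t \theta/4 \leq \|\F(f + t f'')\| \leq c_0 (1 + 4t^2)^{1/2} \leq c_0 + 2 c_0 t^2.
$$
For $t = \theta/(16 c_0)$ this says $\varepsilon \geq \theta^2/(128 c_0)$, which is absurd since $\varepsilon$ was arbitrary.

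By \eqref{eqvacuum} the set $E(L^k)$ is bounded for $\|\;\|_{2,k}$, hence for $\|\;\|_{2,s}$ if $k \geq s$. So the last assertion follows from proposition \ref{criterion}.
\end{proof}

\section{Local rapid decay and polynomial growth} \label{seclocal}

We continue to assume that $G$ is unimodular. So far $\delta^k(a)$ has only been evaluated on $\hat{\Lambda}(1)$. In this section we use the commutator at all distances from this vector, in order to pass from one ball to the next.

For $0 \leq m \leq n$ let $K(m,n) \in [1,\infty]$ be the least constant such that
$$
\|b P_n\| \leq K(m,n) \|b P_m\|
$$
for all $b \in C^*_\red(G)$. It decreases with $m$ and increases with $n$.

\begin{definition}
We say that $G$ has local rapid decay of order $t \geq 0$ if for every $\varepsilon \in (0,1)$ we have $K(n - n^{1 - \varepsilon}, n + n^{1 - \varepsilon}) \leq n^{t + \varepsilon}$ for all sufficiently large real $n$.
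\end{definition}

Since $\|b \hat{\Lambda}(x)\| \leq \|x\| \|b P_0\|$, property RD with exponent $s$ gives $K(0,n) \leq c(1 + n)^s$. So it implies local rapid decay of order $s$. We will see that the local order can be much smaller.

\begin{lemma} \label{propagation}
Let $0 < r \leq n$ and $\theta > 0$. Assume that $K(n - r, n + r) \leq K$, and let $J$ be a positive integer with $(1 + \theta)^{J - 1} \geq K/\theta$. Then every self-adjoint $a \in \CH[G]$ satisfies
$$
\|a P_{n + r}\| \leq (1 + 2\theta) \|a P_n\| + K J^{k + 1} r^{-k} L^k(a).
$$
\end{lemma}

\begin{proof}
We may assume $a \neq 0$, so that $\lambda = \|a P_n\| > 0$. Put $\mu = (1 + \theta) \lambda$, and let $b_j \in C^*_\red(G)$ be obtained by applying the function $x^{-j} \max(|x| - \mu, 0)$ to $a$. Then $b_j = b_{j + 1} a$, and $\|b_j\| \leq \mu^{1 - j}$ for $j \geq 1$. Let $Q_j = P_{n - r + jr/J}$. For $0 \leq j < J$ we have
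$$
b_j Q_j = b_{j + 1} Q_{j + 1} a Q_j + b_{j + 1} (1 - Q_{j + 1}) a Q_j,
$$
so lemma \ref{offdiagonal} gives $\|b_j Q_j\| \leq \lambda \|b_{j + 1} Q_{j + 1}\| + \mu^{-j} (J/r)^k L^k(a)$. Iterating, we find
$$
\|b_0 P_{n - r}\| \leq \lambda^J \mu^{1 - J} + J^{k + 1} r^{-k} L^k(a) \leq \theta \lambda/K + J^{k + 1} r^{-k} L^k(a).
$$
Finally $0 \leq |a| - b_0 \leq \mu$, and therefore $\|a P_{n + r}\| = \| |a| P_{n + r}\| \leq \mu + K \|b_0 P_{n - r}\|$.
\end{proof}

\begin{theorem} \label{thmlocal}
If $G$ has local rapid decay of order $t$, then $L^k$ is a Lip-norm for all $k > t$.
\end{theorem}

\begin{proof}
Let $\varepsilon = (k - t)/(4k + 6)$. For large $n$, lemma \ref{propagation} applies with $r = n^{1 - \varepsilon}$, $\theta = n^{-2\varepsilon}$, $K = n^{t + \varepsilon}$ and $J = \lfloor n^{3\varepsilon} \rfloor$. For self-adjoint $a$ it gives
$$
\|a P_{n + n^{1 - \varepsilon}}\| \leq (1 + 2 n^{-2\varepsilon}) \|a P_n\| + n^{-2\varepsilon} L^k(a).
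$$
Put $n_0 = n$ and $n_{i + 1} = n_i + n_i^{1 - \varepsilon}$. An interval $[R, 2R)$ contains at most $R^\varepsilon + 1$ of these numbers, so $\sum_i n_i^{-2\varepsilon} \leq c n^{-\varepsilon}$. Since $\|a P_{n_i}\| \rightarrow \|a\|$, we obtain $\|a\| \leq 2 \|a P_n\| + c n^{-\varepsilon} L^k(a)$ for large $n$. By lemma \ref{offdiagonal} this implies
\begin{equation} \label{eqcompression}
\|a\| \leq 2 \|P_{2n} a P_n\| + c n^{-\varepsilon} L^k(a).
\end{equation}
The operator $P_{2n} a P_n$ depends linearly on $P_{3n} \hat{\Lambda}(a)$. By \eqref{eqvacuum}, it therefore stays in a bounded subset of a finite dimensional space as $a$ ranges over $E(L^k)$. Applying \eqref{eqcompression} to differences, we see that the self-adjoint part of $E(L^k)$ is totally bounded. Taking real and imaginary parts, so is $E(L^k)$.
\end{proof}

For word lengths, the cost of enlarging a ball by $r$ depends only on the growth at scale $r$, however large the ball is.

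\begin{lemma} \label{comparison}
If $l$ is a word length, then $K(m, m + r)^2 \leq V(3r)/V(r)$ for all integers $1 \leq r \leq m$.
\end{lemma}

\begin{proof}
Consider the positive map
$$
\Phi(X) = \sum_{\beta \in B(3r)} d_\beta \sum_{i,j} \rho(u^\beta_{ij}) X \rho(u^\beta_{ij})^*
$$
on $\LH(l^2(G))$. By lemma \ref{fusion} we have $\Phi(1) = V(3r)$, and $\Phi(P_m)$ acts on $p_\gamma l^2(G)$ as the scalar
$$
\sum_{\alpha \in B(m)} d_\alpha^2 \kappa_{3r}(\alpha,\gamma), \qquad \text{where} \quad \kappa_t(\alpha,\gamma) = \sum_{\beta \in B(t)} \frac{N_{\bar{\alpha}\gamma}^\beta d_\beta}{d_\alpha d_\gamma}.
$$
For a corepresentation $u$ let $e_t(u)$ be the projection onto the sum of its isotypical components of length at most $t$. Since $G$ is unimodular, partial traces of intertwiners are intertwiners. Hence the normalised partial trace of $e_t(\bar{\alpha} \otimes \gamma)$ over the first leg is the scalar $\kappa_t(\alpha,\gamma)$.

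Let $\gamma \in B(m + r)$. As $l$ is a word length, there is an isometric intertwiner $v$ from $\gamma$ into some $\gamma_1 \otimes \gamma_2$ with $\gamma_1 \in B(m - r)$ and $\gamma_2 \in B(2r)$. We compress the inequality
$$
e_{3r}(\bar{\alpha} \otimes \gamma_1 \otimes \gamma_2) \geq e_r(\bar{\alpha} \otimes \gamma_1) \otimes 1
$$
by $1 \otimes v$ and take the normalised partial trace over the first leg. This gives $\kappa_{3r}(\alpha,\gamma) \geq \kappa_r(\alpha,\gamma_1)$. Now $\kappa_r(\alpha,\gamma_1) = 0$ unless $\alpha \in B(m)$, and $\sum_\alpha d_\alpha^2 \kappa_r(\alpha,\gamma_1) = V(r)$ by Frobenius reciprocity. We conclude that $\Phi(P_m) \geq V(r) P_{m + r}$. Since left and right multiplications commute,
$$
V(r) \, b P_{m + r} b^* \leq b \Phi(P_m) b^* = \Phi(b P_m b^*) \leq V(3r) \|b P_m\|^2
$$
for all $b \in C^*_\red(G)$.
\end{proof}

\begin{theorem} \label{thmamenable}
Let $G$ be a finitely generated unimodular discrete quantum group with a word length such that $\log V(n) = o((\log n)^2)$. Then $L^k$ is a Lip-norm for every $k \geq 1$. This applies in particular if $G$ is amenable and has property RD.
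\end{theorem}

\begin{proof}
Fix $\varepsilon \in (0,1)$. For large $n$ put
$$
m = \lfloor n - n^{1 - \varepsilon} \rfloor, \qquad r_i = 3^i \lceil 3 n^{1 - \varepsilon} \rceil, \qquad M = \lfloor \tfrac{\varepsilon}{2} \log_3 n \rfloor.
$$
Then $r_M \leq m$. The product of the ratios $V(3r_i)/V(r_i)$ for $0 \leq i < M$ is at most $V(n)$, so one of them is at most $V(n)^{1/M} = n^{o(1)}$. Since $m + r_i \geq n + n^{1 - \varepsilon}$, lemma \ref{comparison} shows that $G$ has local rapid decay of order $0$, and theorem \ref{thmlocal} applies. Amenable quantum groups with property RD have polynomial growth by proposition 4.2 in \cite{BVZ}.
\end{proof}

\section{The non-unimodular case} \label{sectwisted}

We now drop the assumption of unimodularity. In \cite{BVZ} one iterates the map $a \mapsto [D, TaT]$ with $T = C^{1/(2k)}$, which leads to
$$
L^k_T(a) = \|C^{1/2} \delta^k(a) C^{1/2}\|.
$$
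Let us first explain why this definition has to be adjusted.

\begin{prop}
If $G$ is not unimodular and $l$ is a word length, then $L^k_T(a) = \infty$ for some matrix coefficient $a$ of a generator.
\end{prop}

\begin{proof}
Let $\gamma \in \Irr(G)$ be nontrivial, and choose a generator $\alpha$ and $\beta \in \Irr(G)$ with $\gamma \subset \alpha \otimes \beta$ and $l(\gamma) = l(\beta) + 1$. Then
$$
p_\gamma C^{1/2} \delta^k(u^\alpha_{ij}) C^{1/2} p_\beta = p_\gamma \pi(u^\alpha_{ij}) p_\beta C.
$$
Let $\eta = d_\gamma^{1/2} \Lambda_0(u^\gamma_{tt})$, where $F^\gamma_{tt} = \|F^\gamma\|$, and put $\eta_{ij} = p_\beta \pi(u^\alpha_{ij})^* \eta$. Lemma \ref{fusion} gives $\sum_{i,j} \|\eta_{ij}\|^2 \geq d_\beta/d_\gamma \geq 1/d_\alpha$. Every intertwiner from $\gamma$ to $\alpha \otimes \beta$ intertwines $F^\gamma$ with $F^\alpha \otimes F^\beta$. So $\eta_{ij}$ is a combination of vectors $\Lambda_0(u^\beta_{i'j'})$ with $F^\alpha_{ii} F^\beta_{i'i'} = \|F^\gamma\|$, and we get
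$$
\sum_{i,j} L^k_T(u^\alpha_{ij})^2 \geq \sum_{i,j} \|C \eta_{ij}\|^2 \geq \frac{\|F^\gamma\|^2}{d_\alpha \|F^\alpha\|^2}.
$$
Some modular matrix has norm greater than one, and passing to tensor powers shows that $\|F^\gamma\|$ is unbounded in $\gamma$. There are only finitely many generators, so the claim follows.
\end{proof}

We therefore replace $TaT$ by $TaT^{-1}$ and symmetrise, setting
$$
\tilde{L}^k(a) = \max\{\|\delta^k(\pi(a))\|, \|\delta^k(\pi(a^*))\|\}.
$$
This is finite by lemma \ref{fusion}, and it equals $L^k(a)$ if $G$ is unimodular. Since $\delta^k(\pi(a)) \hat{\Lambda}(1) = D^k \Lambda_0(a)$, we obtain a Lipschitz seminorm for which $E(\tilde{L}^k)$ is bounded in $\|\;\|_{2,k}$. This is all that is used in section 7 of \cite{BVZ}, so $\tilde{L}^k$ is a Lip-norm if $G$ has property RD with an exponent $s < k$.

Under growth assumptions one can do better. The following proof combines a dyadic decomposition in the spirit of \cite{CR} with the well-known method of approximating the counit and slicing the comultiplication, compare \cite{AK1} and \cite{Peng}.

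\begin{theorem} \label{thmtwisted}
Let $G$ be a discrete quantum group with a proper length function such that $c^{-1} r^{d_-} \leq V(r) \leq c r^{d_+}$ for all $r \geq 1$. Then $\tilde{L}^k$ is a Lip-norm for all $k > (d_+ - d_-)/2$.
\end{theorem}

\begin{proof}
Let $\chi_\beta = \sum_i u^\beta_{ii}$. Then $\|\Lambda_0(\chi_\beta)\| = 1$, and by lemma \ref{fusion} and the Cauchy-Schwarz inequality the operators $\pi(\chi_\beta)$ and $\rho(\chi_\beta)$ have norm at most $d_\beta$. For $j \geq 1$ put
$$
r_j = 2^j, \qquad \xi_j = \frac{1}{V(r_j)} \sum_{\beta \in B(r_j)} d_\beta \chi_\beta, \qquad \eta_j = \xi_1 \cdots \xi_j.
$$
Thus $\hat{\epsilon}(\xi_j) = 1$, and $\pi(\xi_j)$ and $\rho(\xi_j)$ are contractions. The element $\eta_j$ is supported in $B(2r_j)$, and $\|\Lambda_0(\eta_j)\| \leq \|\Lambda_0(\xi_j)\| = V(r_j)^{-1/2}$.

We view $P_r$ also as a truncation map on $\CH[G]$, and note that $|\hat{\epsilon}(P_r x)| \leq V(r)^{1/2} \|\Lambda_0(x)\|$. Define
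$$
\psi_j(a) = \hat{\epsilon}(P_{4r_j}(a \eta_j)).
$$
Then $\psi_j = \psi_j P_{6r_j}$, and for fixed $a$ we have $\psi_j(a) = \hat{\epsilon}(a)$ once $j$ is large. Write $a \eta_j = x + y$ with $x = P_{4r_j}(a \eta_j)$. As $x \xi_{j + 1}$ is supported in $B(8r_j)$, we have $\psi_{j + 1}(a) - \psi_j(a) = \hat{\epsilon}(P_{8r_j}(y \xi_{j + 1}))$. Estimating $\Lambda_0(y)$ by lemma \ref{offdiagonal} and summing, we get
\begin{equation} \label{eqcounit}
|\hat{\epsilon}(a) - \psi_j(a)| \leq \varepsilon_j \|\delta^k(\pi(a))\|, \qquad \varepsilon_j = \sum_{i \geq j} r_i^{-k} \biggl(\frac{V(8r_i)}{V(r_i)}\biggr)^{1/2}.
\end{equation}
Our assumptions imply $\varepsilon_j \rightarrow 0$.

The formula $U(\hat{\Lambda}(u^\alpha_{ij}) \otimes \zeta) = \sum_t \hat{\Lambda}(u^\alpha_{it}) \otimes u^\alpha_{tj} \zeta$ defines a unitary with $\hat{\Delta}(a) = U(a \otimes 1)U^*$. It does not change $\alpha$ or $i$, so it commutes with $D \otimes 1$ and $C \otimes 1$. Hence $(\delta^k \pi \otimes \id) \hat{\Delta}(a) = U(\delta^k(\pi(a)) \otimes 1)U^*$. For a contractive functional $\omega$ on $C^*_\red(G)$, the element $a_\omega = (\id \otimes \omega) \hat{\Delta}(a)$ therefore satisfies $\|\delta^k(\pi(a_\omega))\| \leq \tilde{L}^k(a)$. Applying \eqref{eqcounit} to $a_\omega$ and taking the supremum over $\omega$ gives
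$$
\|a - (\psi_j \otimes \id) \hat{\Delta}(a)\| \leq \varepsilon_j \tilde{L}^k(a).
$$
The map $(\psi_j \otimes \id) \hat{\Delta}$ factors through $P_{6r_j}$, so it sends $E(\tilde{L}^k)$ to a bounded subset of a finite dimensional space. Thus $E(\tilde{L}^k)$ is totally bounded.
\end{proof}

\begin{cor}
Let $l$ be a word length on $G$.
\begin{itemize}
\item[a)] If $G$ is amenable and has property RD with exponent $s$, then $\tilde{L}^k$ is a Lip-norm for all $k > s - \frac{1}{2}$.
\item[b)] If $G$ is dual to the $q$-deformation of a simply connected compact semisimple Lie group, where $q \in (0,1]$, then $\tilde{L}^k$ is a Lip-norm for all $k \geq 1$.
\end{itemize}
\end{cor}

\begin{proof}
a) We may assume that $\Irr(G)$ is infinite, so that $V(r) \geq r$. By amenability, $1 = \hat{\epsilon}(\xi_j) \leq \|\xi_j\| \leq c (1 + r_j)^s V(r_j)^{-1/2}$. Hence we can take $d_- = 1$ and $d_+ = 2s$.

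b) The function $V$ does not depend on $q$. By \cite{BV} it is bounded above and below by constant multiples of $r^d$, where $d$ is the dimension of the Lie group.
\end{proof}

\section{Optimality of the exponent} \label{secoptimal}

We fix $k$ and construct a group containing finite subgroups of diameter about $n$ and order about $n^{2k}$, such that from any point almost all elements of the subgroup are at nearly the same distance. The idea of bounding the commutator of $D$ with a projection by such a concentration property appears, for matrices over free groups, in \cite{AK2}. Our proof of rapid decay is a quantitative form of Sapir's centroid method \cite{Sapir}. For classical small cancellation groups, property RD was obtained in \cite{AD}.

We recall some graphical small cancellation theory. Consider a graph with directed labelled edges in which reduced paths carry reduced words. A \emph{cycle} is a simple closed path. A \emph{piece} is a reduced path whose label also occurs on a path which is not its image under a label preserving automorphism. Assume that every piece in a cycle $\zeta$ has length less than $|\zeta|/6$, and let $G$ be the group generated by the labels, with the words on cycles as relators. The following facts can be found in section 2 of \cite{GS}, see also \cite{Gruber} and \cite{Strebel}.
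\begin{itemize}
\item[(S1)] A label preserving map from a component to the Cayley graph of $G$ is an isometric embedding with convex image. We call such an image a \emph{copy}.
\item[(S2)] Every closed path in the Cayley graph bounds a van Kampen diagram whose faces are bounded by cycles of copies, and whose interior arcs are pieces. We call such a diagram \emph{reduced}.
\item[(S3)] If a diagram is a disc with at least two faces, then $\sum_\Pi (6 - 2e(\Pi) - i(\Pi)) \geq 6$. Here $e(\Pi)$ and $i(\Pi)$ count the maximal exterior and interior arcs of the face $\Pi$.
\end{itemize}
A reduced path which lies in two distinct copies is a piece. The group $G$ acts transitively on the copies of a component, and the stabiliser is the group of its label preserving automorphisms. Note also that a geodesic contains at most half of the edges of any cycle $\zeta$, because its first and last vertices on $\zeta$ are at distance at most $|\zeta|/2$.

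Let us define our graph. Put
$$
n_j = 2^j, \qquad m_j = 2kj, \qquad N_j = 2^{m_j} + 1,
$$
and choose $j_0 \geq 1$ such that $10 m_j + 4 \leq n_j/200$ for $j \geq j_0$. We omit the index $j$ where possible. For $h \in \ZH/N$ let $T_h$ be a rooted binary tree of depth $m$, directed away from its root, the two edges leaving a vertex being labelled $x_1$ and $x_2$. Number the leaves by the nonzero elements of $\ZH/N$, in the same way for all $h$. For $1 \leq t \leq 2^{m - 1}$ join the leaf $t$ of $T_h$ to the leaf $-t$ of $T_{h + t}$ by a directed path of length $n$, called a \emph{bridge}. It is labelled by the first $n$ letters of
$$
x_5 v_{t,1} x_5 v_{t,2} \cdots x_5 v_{t,n},
$$
where the $v_{t,i}$ are pairwise distinct positive words of length $2m$ in $x_3, x_4$. This is possible since $2^{m - 1} n \leq 2^{2m}$. In the resulting graph $\Theta_j$ every leaf lies on exactly one bridge, and any two trees are joined by exactly one bridge. Its diameter is at most $2n + 4m$, and every cycle contains at least three bridges.

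A reduced path of length at least $10m + 4$ in $\Theta_j$ contains $4m + 2$ consecutive edges of a bridge, and hence a subword $(x_5 v_{t,i} x_5)^{\pm 1}$. So its label determines $j$, and determines the path up to translation by $\ZH/N$. Consequently the automorphism group of $\Theta_j$ is $\ZH/N_j$. Moreover, in the disjoint union of all $\Theta_j$ with $j \geq j_0$, the pieces lying in $\Theta_j$ have length less than $n_j/200$. In particular, the pieces in a cycle $\zeta$ have length less than $|\zeta|/600$. From now on $G$ is the group defined by this graph, with the word length given by $x_1, \dots, x_5$.

We say that a geodesic $\gamma$ \emph{crosses} a copy of $\Theta_j$ if they share at least $n_j/20$ edges. A cycle $\zeta$ of a copy is \emph{heavy} for $\gamma$ if at least $\frac{9}{20} |\zeta|$ of its edges lie on $\gamma$. In this case $\gamma$ crosses the copy.

\begin{lemma} \label{heavy}
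Every edge of a geodesic $\gamma$ lies in at most two copies crossed by $\gamma$. A heavy cycle has three or four bridges, and the number of heavy cycles in a given copy is bounded by an absolute constant.
\end{lemma}

\begin{proof}
By convexity, $\gamma$ meets a copy in a segment. Among three segments with a common edge, one is covered by the other two. It is then a union of two pieces, so its copy is not crossed.

A heavy cycle $\zeta$ with $q$ bridges satisfies $\frac{9}{20} qn \leq 2n + 4m$. Hence $q \leq 4$, and $\zeta$ is determined by the cyclic sequence of the $q$ distinct trees which it visits. The geodesic shares edges with at most four bridges of the copy. So it is enough to show that each tree visited by $\zeta$ is at an end of such a bridge. Otherwise two consecutive bridges of $\zeta$ share no edge with $\gamma$. If $q = 3$, at most $n + 6m$ edges of $\zeta$ lie on $\gamma$, which is too few. If $q = 4$, then $\gamma$ contains at least $\frac{9}{5} n - 8m$ edges of the two remaining bridges. These bridges lie on a cycle of length at most $3n + 6m$, and $\gamma$ would contain more than half of it.
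\end{proof}

\begin{lemma} \label{faces}
Let $\Pi$ be a face of a reduced diagram for a geodesic triangle. Then at least $\frac{39}{40}$ of its edges lie on the sides. Moreover, either all three sides cross the copy containing $\partial\Pi$, or two of the sides each contain at least $\frac{9}{20}$ of the edges of $\Pi$.
\end{lemma}

\begin{proof}
Since geodesics have no closed subpaths, the disc component of the diagram containing $\Pi$ is bounded by at most three subpaths of the sides. Suppose that it has more than one face, and consider the sum in (S3). Faces with $e = 0$ have $i > 6$, faces with $e \geq 2$ have $i \geq 2$, and faces whose only exterior arc is geodesic have $i \geq 4$. None of these contributes a positive term. There are at most three other faces, and each of them contributes at most $3$. Hence every term is at least $-3$, so that $i(\Pi) \leq 9$. As $\frac{9}{600} < \frac{1}{40}$, the first claim follows.

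If every side contains at least $\frac{1}{40}$ of the edges of $\Pi$, then all sides cross its copy. Otherwise two of the sides each contain a proportion of at least $\frac{39}{40} - \frac{1}{40} - \frac{1}{2} = \frac{9}{20}$.
\end{proof}

\begin{prop} \label{examplerd}
Let $\sigma = \max(k, \frac{3}{2})$. If $a \in \CH[G]$ is supported in $B(R)$ with $R \geq 1$, then $\|a\| \leq c R^\sigma \|a\|_2$. Hence $G$ has property RD with every exponent $s > \sigma$.
\end{prop}

\begin{proof}
Choose geodesics $[x,y]$ for all ordered pairs in $G$, equivariantly under left translation. For $j \geq j_0$ let $\CC_j(x,y)$ be the set of copies of $\Theta_j$ crossed by $[x,y]$. Let $\CC_0(x,y)$ be the set of vertices which lie on $[x,y]$ or on one of its heavy cycles. For this additional index we put $n_0 = N_0 = 1$. If $d(x,y) \leq R$, then lemma \ref{heavy} gives
\begin{equation} \label{eqcount}
\sum_j n_j |\CC_j(x,y)| \leq cR,
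\end{equation}
and $\CC_j(x,y)$ is empty unless $n_j \leq 20R$.

We claim that for all $x,y,z$ there is $j$ such that $\CC_j(x,y) \cap \CC_j(y,z) \cap \CC_j(z,x)$ is nonempty. Take a reduced diagram for this triangle, and suppose that no copy is crossed by all three sides. For $i = 1,2,3$ let $Z_i$ be the union of the $i$-th side with all closed faces having at least $\frac{9}{20}$ of their edges on this side. By lemma \ref{faces} each face lies in two of the $Z_i$. So does each edge which is not in a face, because the boundary traverses it twice. The subcomplexes $Z_1 \cap Z_2$, $Z_2 \cap Z_3$ and $Z_3 \cap Z_1$ thus cover the diagram, and each of them contains a corner. By connectedness two of them have a common vertex, which proves the claim with $j = 0$.

Let $o_0$ be a vertex and $o_j$ a copy of $\Theta_j$. For a function $f$ on $G$ put $f_j(x,y) = f(x^{-1} y)$ if $o_j \in \CC_j(x,y)$, and $f_j(x,y) = 0$ otherwise. The stabiliser of $o_j$ has order $N_j$. So if $f$ is supported in $B(R)$, then \eqref{eqcount} yields
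$$
\sum_{x,y} |f_j(x,y)|^2 = N_j \sum_y |f(y)|^2 |\CC_j(e,y)| \leq c N_j \frac{R}{n_j} \|f\|_2^2.
$$
Now let $f,g,h$ be nonnegative and supported in $B(R)$. The number $\Omega(f,g,h)$ is the sum of $f(x^{-1} y) g(y^{-1} z) h(z^{-1} x)$ over all $G$-orbits of triples $(x,y,z)$. We use the claim, and bound the trace of a product of three matrices by the product of their Hilbert-Schmidt norms. This gives
\begin{align*}
\Omega(f,g,h) &\leq \sum_j \frac{1}{N_j} \sum_{x,y,z} f_j(x,y) g_j(y,z) h_j(z,x) \\
&\leq c \sum_{n_j \leq 20R} N_j^{1/2} \Bigl(\frac{R}{n_j}\Bigr)^{3/2} \|f\|_2 \|g\|_2 \|h\|_2 \leq c R^\sigma \|f\|_2 \|g\|_2 \|h\|_2.
\end{align*}
If $a$ is supported in $B(R)$, it follows that $\|a^{2^i}\|_2 \leq c (2^i R)^\sigma \|a^{2^{i - 1}}\|_2^2$ for $i \geq 1$. For self-adjoint $a$ we deduce
$$
\|a\| = \lim_{i \rightarrow \infty} \|a^{2^i}\|_2^{2^{-i}} \leq \|a\|_2 \prod_{i \geq 1} (c \, 2^{i\sigma} R^\sigma)^{2^{-i}} = c \, 4^\sigma R^\sigma \|a\|_2.
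$$
The general case follows by taking real and imaginary parts, and the last assertion by decomposing $a$ along dyadic annuli.
\end{proof}

We turn to distances. Given a vertex $x$ and a copy $\Theta$, we call $p \in \Theta$ an \emph{entry point} if some geodesic from $x$ to $p$ meets $\Theta$ only in $p$.

\begin{lemma} \label{entry}
The number of entry points is bounded independently of $x$ and $\Theta$.
\end{lemma}

\begin{proof}
We may assume $x \notin \Theta$. Fix an entry point $p$ with a corresponding geodesic $\gamma$, and let $p' \neq p$ be another one, with geodesic $\gamma'$. Let $\beta \subset \Theta$ be a geodesic from $p$ to $p'$, and take a reduced diagram for the resulting triangle. Neither $\gamma$ nor $\gamma'$ has an edge in $\Theta$. Hence every edge of $\beta$ lies in a face, and by the first part of lemma \ref{faces} no face is bounded by a cycle of $\Theta$. Any other copy meets $\beta$ in at most a piece. So lemma \ref{faces} shows that every face has at least $\frac{9}{20}$ of its edges on each of $\gamma$ and $\gamma'$. In particular, the face at the first edge of $\beta$ has an edge on $\gamma'$, and the face at the last edge of $\beta$ has an edge on $\gamma$. By planarity these two faces coincide.

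We have found a cycle $\zeta$ through $p$ and $p'$, in a copy $\Theta' \neq \Theta$, which is heavy for both $\gamma$ and $\gamma'$. By convexity $\Theta'$ contains the last edge of $\gamma$, so lemma \ref{heavy} leaves boundedly many possibilities for $\zeta$. It remains to see that each of them accounts for at most two points $p'$.

The cycle $\zeta$ visits each tree of $\Theta'$ at most once. Therefore a reduced path in $\Theta'$ which leaves $\zeta$ and returns to it contains a whole bridge outside $\zeta$. Two vertices of $\zeta \cap \Theta$ are joined by a geodesic in $\Theta \cap \Theta'$. This geodesic is a piece, so it stays on $\zeta$. Thus $\zeta \cap \Theta$ is an arc. Similarly, the part of $\gamma'$ from its first vertex on $\zeta$ to $p'$ lies in $\Theta'$ and has length at most $|\zeta|/2$. At most $|\zeta|/20$ of its edges are outside $\zeta$, which is less than the length of a bridge, so it stays on $\zeta$ too. Hence $p'$ has a neighbour in $\zeta \setminus \Theta$, and is one of the two ends of the arc $\zeta \cap \Theta$.
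\end{proof}

\begin{prop} \label{examplenotlip}
The seminorm $L^k$ on $\CH[G]$ is not a Lip-norm.
\end{prop}

\begin{proof}
Let $\Theta$ be the copy of $\Theta_j$ in which the root of $T_0$ is the identity. Its roots form its stabiliser $H_j \cong \ZH/N_j$. We equip $H_j$ with the uniform probability measure, and claim that for every $x \in G$ there is a constant $\mu$ such that
\begin{equation} \label{eqmoment}
\|d(x, \cdot) - \mu\|_{2k} \leq c,
\end{equation}
where the norm is that of $2k$-integrable functions on $H_j$, and $c$ is independent of $x$ and $j$.

Assume first that $x$ lies at depth $t$ in a tree of $\Theta$. A geodesic from $x$ to the root of another tree uses the bridge between the two trees. Its length is $n + 2m + t - 2i$, where $i$ is the depth of the last common ancestor of $x$ and the leaf at which this bridge begins. A given value of $i$ occurs for at most $2^{m - i}$ roots. The root of the tree containing $x$ is at distance $t$. With $\mu = n + 2m + t$ we obtain
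$$
\|d(x, \cdot) - \mu\|_{2k}^{2k} \leq \sum_{i \geq 0} 2^{-i} (2i)^{2k} + \frac{(2n)^{2k}}{N} \leq c,
$$
because $N > n^{2k}$. For general $x$, a geodesic to a root passes through an entry point, and if this point is inside a bridge, through one of the two ends of the bridge. By lemma \ref{entry}, the function $d(x, \cdot)$ on $H_j$ is thus a minimum of boundedly many functions $d(x,y) + d(y, \cdot)$ with $y$ in a tree of $\Theta$. Since $|\min_i f_i - \min_i \mu_i| \leq \sum_i |f_i - \mu_i|$, we get \eqref{eqmoment}.

Consider the projection $q_j = N_j^{-1} \sum_{h \in H_j} h \in \CH[G]$. The operator $\delta^k(q_j)$ preserves each subspace $l^2(H_j x)$, where it has the matrix entries $N_j^{-1} (l(hx) - l(h'x))^k$. As $l(hx) = d(x, h^{-1})$, these matrices have uniformly bounded Hilbert-Schmidt norms by \eqref{eqmoment}. Hence $\sup_j L^k(q_j) < \infty$. The elements $q_j - \hat{\phi}(q_j) 1$ tend to zero in the $2$-norm, while their operator norms tend to $1$. So they have no norm convergent subsequence, and proposition \ref{criterion} finishes the proof.
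\end{proof}

We remark that the endpoint in theorem \ref{thmendpoint} does occur for word lengths. Let $k \geq 2$ and take $m_j = 2kj - \lceil 4 \log_2 j \rceil$ for large $j$ instead. The proof of proposition \ref{examplerd} then gives the bound $c R^k/\log^2(2R)$, and hence property RD with exponent $k$. The projections $q_j$ show that no smaller exponent is possible. For this group $L^k$ is a Lip-norm, although the condition $k > s$ cannot be met.

Combining theorem \ref{thmendpoint} with propositions \ref{examplerd} and \ref{examplenotlip}, we arrive at our main result.

\begin{theorem} \label{thmoptimal}
Let $k \geq 2$ be an integer and let $s > 0$. The following are equivalent.
\begin{itemize}
\item[a)] $k \geq s$.
\item[b)] The seminorm $L^k$ is a Lip-norm for every unimodular discrete quantum group with a proper length function which has property RD with exponent $s$.
\item[c)] The seminorm $L^k$ is a Lip-norm for every finitely generated group with a word length which has property RD with exponent $s$.
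\end{itemize}
\end{theorem}

\end{document}
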